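# CRITICAL REGULARITY AND THE SHARP RANGE OF DECAY RATES FOR THE FRACTIONAL NAVIER–STOKES–POISSON SYSTEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compressible Navier–Stokes–Poisson system in $\mathbb R^3$ with Lamé–Navier dissipation of order $2\alpha$ and Riesz coupling $\Lambda^{2\beta}\phi=\rho-1$, for all $\alpha\in(0,1]$ and $\beta\in[0,1]$. We prove global well-posedness for small finite-energy data of critical Besov regularity. We then obtain sharp decay rates, with no loss at the highest derivatives, for data with low-frequency index $\vartheta\in[0,\vartheta_*]$. The endpoint $\vartheta_*$ is explicit, equals $5/2$ when $\alpha\ge1/2$, and cannot be increased. The decay law changes across the line $2\alpha+\beta=1$, below which the density diffuses with order $2(1-\alpha-\beta)$. We also give necessary and sufficient conditions on the data for matching lower bounds. Xu and Zhang recently treated the case $\alpha\ge1/2$, $\vartheta<3/2$, with more than $5/2$ derivatives on the data.

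## 1. Introduction

We consider the Cauchy problem

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)+\rho\nabla\phi=-\mathfrak Lu,\\
\Lambda^{2\beta}\phi=\rho-1,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}\tag{1.1}
$$

for a fluid in $\mathbb R^3$ with density $\rho$, velocity $u$ and potential $\phi$. Here $\Lambda=(-\Delta)^{1/2}$, and the pressure $p$ is smooth on $(0,\infty)$ with $p'(1)=1$. The dissipation is

$$
\mathfrak L=\Lambda^{2\alpha}\mathbb B,\qquad \mathbb B=\nu_T\mathbb P_T+\nu_L\mathbb P_L,\qquad \nu_T,\nu_L>0,
$$

where $\mathbb P_L=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P_T=\mathbb I-\mathbb P_L$.

We first recall the results on fractional viscosity. Without the interaction force, Wang and Zhang [20] constructed small global solutions for $\alpha\in(1/2,1]$. Liu, Niu and Wu [15] lowered the regularity to $H^{5/2+}$ and studied the decay of the top derivative. Liang, Luo and Yin [14] treated dimensions one and two, including critical Besov data in dimension one. With the Riesz force, [21] covers $\alpha\in(1/2,1]$ and $\beta\in[1/2,1]$, and [19] covers $\alpha=1$ and $\beta\in(0,1)$.

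The closest work is that of Xu and Zhang [24], for $\alpha\in[1/2,1]$ and $\beta\in[0,1]$. Their data are small in $H^{N\alpha}$, with $N\ge3$ and $N\alpha>5/2$, and belong to $\dot H^{-\vartheta}$ with $\vartheta<3/2$. They obtain the rate $t^{-(\sigma+\vartheta)/(2\alpha)}$ for derivatives of order $\sigma\le(N-1)\alpha$. The density gains a further factor $t^{-\beta/(2\alpha)}$ when enough derivatives are available. They prove optimality with solutions whose exponents are within an arbitrary $\varepsilon>0$ of these.

Dissipation of order less than one has been studied for a different model, the Euler-alignment system with pressure. Bai, Tan and Xue [3] found that its small smooth solutions do not decay like those of the corresponding fractional heat equation. Critical spaces for that model, with dissipation of order greater than one, are treated in [2]. We know of no global result for (1.1) with $\alpha<1/2$.

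To state our results, set

$$
a=\rho-1,\quad w=\Lambda^{-\beta}a=\Lambda^\beta\phi,\quad m=\rho u,\quad U=(w,u),\quad V=(w,m),
$$

and

$$
h=\min\{1,2\alpha\},\quad g=2\alpha-h,\quad \mu=\max\{0,1-2\alpha-\beta\},\quad \kappa=\alpha+\mu,\quad \vartheta_*=\tfrac32+h+\mu .
$$

There are three regimes.

| Parameters | $\kappa$ | $\vartheta_*$ |
|---|---|---|
| $\alpha\ge1/2$ | $\alpha$ | $5/2$ |
| $(1-\beta)/2\le\alpha<1/2$ | $\alpha$ | $3/2+2\alpha$ |
| $2\alpha+\beta<1$ | $1-\alpha-\beta$ | $5/2-\beta$ |

In all of them,

$$
\vartheta_*-2\kappa=\tfrac32-g-\mu\ge\tfrac12. \tag{1.2}
$$

Write $\|\cdot\|$ for the $L^2$ norm and $B^\sigma$ for the inhomogeneous Besov space $B^\sigma_{2,1}$. With $s_c=5/2-2\alpha$, define

$$
\|(a,u)\|_X=\|\Lambda^{-\beta}a\|+\|a\|_{B^{s_c+g}}+\|u\|_{B^{s_c}},\qquad \mathcal V=\|a\|_{B^{5/2-g}}+\|u\|_{B^{5/2}}.
$$

Thus $X$ involves $B^{3/2}\times B^{5/2-2\alpha}$ if $\alpha\ge1/2$, and $B^{5/2-2\alpha}\times B^{5/2-2\alpha}$ otherwise. The index $s_c$ is the scaling-critical one for the velocity. A *solution* on $[0,T]$ always means one with $(a,u)\in C([0,T];X)$, $\mathcal V\in L^1(0,T)$ and $\inf\rho>0$.

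Low frequencies are measured by

$$
[f]_\vartheta=\sup_{0<r\le1}r^{-\vartheta}\|\widehat f\|_{L^2(|\xi|\le r)} .
$$

For $f\in L^2$ and $\vartheta>0$, this quantity is finite exactly when $f\in\dot B^{-\vartheta}_{2,\infty}$.

**Theorem 1.1.** *Let $\alpha\in(0,1]$, $\beta\in[0,1]$, and let $s>3/2$ be arbitrary. There is $\delta_0>0$ such that the following holds whenever $\delta:=\|(a_0,u_0)\|_X\le\delta_0$.*

(i) *The system (1.1) has a unique global solution, and $\sup_{t\ge0}\|(a,u)(t)\|_X\le C\delta$. If $\alpha<1$, then also $\|(a,u)(t)\|_{H^s}\le C\delta$ for $t\ge1$.*

(ii) *Let $0\le\vartheta\le\vartheta_*$ and $K:=\delta+[V_0]_\vartheta<\infty$. If $\alpha<1$, then for $t\ge1$ and $0\le\sigma\le s$,*

$$
\|\Lambda^{\sigma+\beta}\phi(t)\|\le CKt^{-\frac{\sigma+\vartheta}{2\kappa}},\tag{1.3}
$$

$$
\|\Lambda^\sigma(\rho-1)(t)\|\le CKt^{-\frac{\sigma+\beta+\vartheta}{2\kappa}},\tag{1.4}
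$$

$$
\|\Lambda^\sigma u(t)\|\le CKt^{-\gamma(\sigma)},\qquad \gamma(\sigma)=\min\Big\{\frac{\sigma+\vartheta}{2\alpha},\frac{\sigma+\vartheta+\mu}{2\kappa}\Big\}.\tag{1.5}
$$

*If $\alpha=1$, the same rates hold provided $a_0,u_0\in H^s$, with a constant depending on $K$ and on these norms, which need not be small.*

*Moreover, for every $\alpha\in(0,1]$ and $\vartheta\le3/2+h$, we have $\sup_t[V(t)]_\vartheta\le CK(1+K)$. If $\vartheta<3/2+h$ and $V_0\in\dot H^{-\vartheta}$, then $V\in L^\infty(0,\infty;\dot H^{-\vartheta})$.*

(iii) *For each $\vartheta\in(0,\vartheta_*)$ there are data as in* (ii) *for which (1.3)–(1.5) all have matching lower bounds for large $t$, for every $\sigma\in[0,s]$.*

*The range of $\vartheta$ cannot be enlarged. There are arbitrarily small Schwartz data, with $\widehat V_0=0$ near the origin, such that $\|U(t)\|\ge c\,t^{-\vartheta_*/(2\kappa)}$ for large $t$, with some $c>0$.*

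**Remark 1.2.** We have $[f]_\vartheta\le\|f\|_{\dot H^{-\vartheta}}$ and $[f]_{3/2}\le C\|f\|_{L^1}$. Since $m_0-u_0=a_0u_0\in L^1$, one may replace $m_0$ by $u_0$ when $\vartheta\le3/2$. Hence sufficiently small data of the class in [24, Theorem 1.1] are covered, and the two solutions coincide by uniqueness. Theorem 1.1 improves that result in five ways.

- It allows $\alpha<1/2$.
- Smallness is needed only at the critical regularity.
- For $\alpha\ge1/2$, the range $\vartheta<3/2$ becomes the maximal range $\vartheta\le5/2$.
- The sharp rate and the full density gain hold at order $N\alpha$, and for $\alpha<1$ at any prescribed order.
- The exponents are attained exactly.

**Remark 1.3.** The threshold $\delta_0$ depends on $s$, although the norm $X$ does not. We do not reprove the time-integrated $H^{N\alpha}$ dissipation bound of [24]. For $\alpha=1$ and $\beta\in\{0,1\}$, global existence is already known in homogeneous critical spaces [8, 9, 11].

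The next theorem identifies the data for which the rates are attained. Call $f$ *$\vartheta$-nondegenerate* if

$$
\liminf_{r\to0}r^{-\vartheta}\|\widehat f\|_{L^2(|\xi|\le r)}>0 .
$$

Call a bound $F(t)\le Ct^{-\gamma}$ *attained* if $\liminf_{t\to\infty}t^\gamma F(t)>0$.

**Theorem 1.4.** *Let $\delta\le\delta_0$, $0<\vartheta<\vartheta_*$ and $0\le\sigma\le s$. If $\alpha=1$, assume also $a_0,u_0\in H^s$.*

(i) *Let $2\alpha+\beta\ge1$. Then $\|U(t)\|=O(t^{-\vartheta/(2\alpha)})$ if and only if $[V_0]_\vartheta<\infty$. In that case, the bound $\|\Lambda^\sigma U(t)\|\le Ct^{-(\sigma+\vartheta)/(2\alpha)}$ is attained if and only if $V_0$ is $\vartheta$-nondegenerate.*

(ii) *Let $2\alpha+\beta<1$ and $[V_0]_\vartheta<\infty$. Each of (1.3) and (1.4) is attained if and only if $w_0$ is $\vartheta$-nondegenerate. The same is true of (1.5) when $\sigma+\vartheta>\alpha$. When $\sigma+\vartheta\le\alpha$, (1.5) is attained if $\mathbb P_Tm_0$ is $\vartheta$-nondegenerate.*

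If $a_0,u_0\in L^1$, then $[V_0]_{3/2-\beta}<\infty$. If also $\int a_0\ne0$, then $w_0$ is $(3/2-\beta)$-nondegenerate. This gives the following consequence.

**Corollary 1.5.** *Let $2\alpha+\beta<1$, $\delta\le\delta_0$, $a_0,u_0\in L^1$ and $\int a_0\,dx\neq0$. Then, for $0\le\sigma\le s$ and large $t$,*

$$
\|\Lambda^\sigma(\rho-1)(t)\|\approx t^{-\frac{3+2\sigma}{4(1-\alpha-\beta)}},\qquad \|\Lambda^\sigma u(t)\|\approx t^{-1-\frac{1+2\sigma}{4(1-\alpha-\beta)}} .
$$

Several of these statements have classical counterparts when $\alpha=1$. Decay from negative Sobolev data is due to Guo and Wang [10] and, with the Poisson force, to Wang [22]. Li and Zhang [12, 13] obtained rates up to the index $5/2$ for $\beta\in\{0,1\}$, using smooth data with degenerate low frequencies. For incompressible flow, the upper bound at that index goes back to Wiegner [23] and its saturation to Miyakawa and Schonbek [17]. The nondegeneracy condition comes from Bjorland and Schonbek [4] and Brandolese [5]. Brandolese, Shou, Xu and Zhang [6] proved a decay characterization for the compressible Navier–Stokes equations. Fractional diffusion of the density also occurs in the damped Euler–Riesz system [7].

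The proof separates high and low frequencies. At high frequencies we use a dyadic functional of Danchin's type [9], with the fractional cross term used in [14, 24]. For $\alpha<1/2$ the viscosity cannot absorb the first-order nonlinear terms, so we insert weights that symmetrize the pressure and the Riesz force together. The result is a damping estimate in the spirit of [16]. It bounds the high frequencies by a derivative of arbitrarily high order of the low frequencies, so no decay is lost at the top order.

At low frequencies we use the momentum as unknown. The continuity equation becomes linear, and after symmetrization every nonlinear term carries a factor $|\xi|^h$. By (1.2), the Duhamel kernel is then integrable in time. This gives the whole range of $\vartheta$ in one step, and shows that the nonlinear remainder is of lower order when $0<\vartheta<\vartheta_*$.

Section 2 contains the energy estimates and Section 3 the low-frequency estimates. Section 4 proves Theorem 1.1(i)–(ii). Section 5 proves Theorem 1.4 and Theorem 1.1(iii). Appendix A collects the auxiliary inequalities.

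**Notation.** Fix a smooth radial nonincreasing $\chi$ with $\chi=1$ for $|\xi|\le1/2$ and $\chi=0$ for $|\xi|\ge1$. Put $S_j=\chi(2^{-j}D)$, $P=S_0$ and $\Delta_j=S_{j+1}-S_j$. Then

$$
\|f\|_{B^\sigma}=\|Pf\|+\sum_{j\ge0}2^{j\sigma}\|\Delta_jf\|.
$$

Fix an integer $M\ge s+9$ and set

$$
|f|_j=\big\|\min\{1,2^{-j}|\xi|\}^M\widehat f\,\big\|,\qquad j\ge0 .
$$

A positive sequence $(\omega_j)_{j\ge0}$ is *admissible* if $2^{1/4}\le\omega_{j+1}/\omega_j\le2^{M-3}$. We also write

$$
\mathcal E=\|(a,w,u)\|,\qquad \mathcal Y=|(a,w,u)|_0,\qquad L=\|\Lambda^MPU\|,
$$

so that $L\le\mathcal Y\le\mathcal E$. The $L^2$ inner product is $(\cdot,\cdot)$. Unless stated otherwise, $c$ and $C$ depend only on $\alpha,\beta,\nu_T,\nu_L,p,s,\vartheta$. The constant $\delta_1>0$ is small in terms of these, and $\delta_0\ll\delta_1$.

## 2. Energy estimates

Put $q=p'(\rho)/\rho$ and $H(a)=a/(1+a)$, and define

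$$
(A,Q)=(1,1)\ \text{ if }\alpha\ge\tfrac12,\qquad (A,Q)=(\rho,q)\ \text{ if }\alpha<\tfrac12 .
$$

Then (1.1) reads

$$
\begin{cases}
\partial_ta+u\cdot\nabla a+A\operatorname{div}u=(A-\rho)\operatorname{div}u,\\
\partial_tu+u\cdot\nabla u+Q\nabla a+\nabla\Lambda^{-2\beta}a+\mathfrak Lu=H(a)\mathfrak Lu+(Q-q)\nabla a .
\end{cases}\tag{2.1}
$$

Bernstein's inequality gives, for $j\ge0$,

$$
\|a\|_{L^\infty}+\|\widehat{\nabla u}\|_{L^1}+2^{-jg}\|S_j\mathfrak Lu\|_{L^\infty}\le C\mathcal V,\qquad \|\nabla a\|_{L^\infty}\le C\mathcal V\ \text{ if }\alpha<\tfrac12. \tag{2.2}
$$

We begin with a linear estimate on one dyadic block.

**Lemma 2.1.** *Let $(a,u)$ be a solution with $\|a\|_{L^\infty}\le C\delta_1$. Let $j\ge0$, and let $(b,v)$ have spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ and satisfy*

$$
\begin{cases}
\partial_tb+u\cdot\nabla b+A\operatorname{div}v=f,\\
\partial_tv+u\cdot\nabla v+Q\nabla b+\nabla\Lambda^{-2\beta}b+\mathfrak Lv=k .
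\end{cases}\tag{2.3}
$$

*There is a functional $e_j\approx2^{jg}\|b\|+\|v\|$ such that, with $d_j=2^{jh}\|b\|+2^{2\alpha j}\|v\|$,*

$$
e_j'+c\,d_j\le C\big(\mathcal Ve_j+2^{jg}\|f\|+\|k\|\big).
$$

*Proof.* Write $n=2^{jg}\|b\|+\|v\|$ and $\Theta=\mathcal Vn+2^{jg}\|f\|+\|k\|$. Let

$$
E_0=(Qb,b)+\|\Lambda^{-\beta}b\|^2+(Av,v).
$$

Integration by parts gives

$$
\begin{aligned}
\tfrac12E_0'+(A\mathfrak Lv,v)={}&\tfrac12\big((\partial_tQ+\operatorname{div}(Qu))b,b\big)+\tfrac12\big((\partial_tA+\operatorname{div}(Au))v,v\big)\\
&+(\nabla(AQ)\cdot v,b)+(\nabla A\cdot v+b\operatorname{div}u,\Lambda^{-2\beta}b)\\
&+(b\nabla\Lambda^{-2\beta}b,u)+(f,Qb+\Lambda^{-2\beta}b)+(k,Av).
\end{aligned}\tag{2.4}
$$

By the continuity equation, the coefficients in the first line are bounded multiples of $\operatorname{div}u$. The gradients of $A$ and $Q$ vanish unless $\alpha<1/2$. Lemma A.2 bounds $(b\nabla\Lambda^{-2\beta}b,u)$ by $C\mathcal V\|b\|^2$. Using (2.2) and $\|A-1\|_{L^\infty}\le C\delta_1$, we obtain

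$$
\tfrac12E_0'+c2^{2\alpha j}\|v\|^2\le Cn\Theta .
$$

Next let $T_j$ be the multiplier $\nabla\Lambda^{2\alpha-2}$, cut off smoothly outside a slightly larger annulus, and put $z=T_jb$. Then $\|z\|\approx2^{j(2\alpha-1)}\|b\|$ and

$$
\partial_tz+u\cdot\nabla z-\Lambda^{2\alpha}\mathbb P_Lv=T_jf-[T_j,u\cdot\nabla]b-T_j\big((A-1)\operatorname{div}v\big).
$$

The kernel of $T_j$ shows that the commutator is bounded by $C2^{j(2\alpha-1)}\|\nabla u\|_{L^\infty}\|b\|$.

Differentiate $E_1=2(v,z)+\nu_L\|z\|^2$. The two terms $\pm\nu_L(\Lambda^{2\alpha}v,z)$ cancel. Moreover,

$$
(\nabla b,z)=\|\Lambda^\alpha b\|^2,\qquad (\nabla\Lambda^{-2\beta}b,z)\ge0.
$$

The terms containing $A-1$ or $Q-1$ occur only for $\alpha<1/2$, and then $\|z\|\le C\|b\|$. Therefore

$$
\tfrac12E_1'+\|\Lambda^\alpha b\|^2\le\|\Lambda^\alpha v\|^2+C\delta_12^{2\alpha j}(\|b\|^2+\|v\|^2)+Cn\Theta .
$$

For a small fixed $\varepsilon$, the functional $E=E_0+\varepsilon E_1$ is equivalent to $n^2$. If $\delta_1$ is small, then

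$$
E'+c2^{2\alpha j}(\|b\|^2+\|v\|^2)\le Cn\Theta .
$$

Since $2\alpha-2g=h-g$, it follows that

$$
(\sqrt E)'+c2^{j(h-g)}n\le C\Theta .
$$

As usual, division by a norm is justified by adding a positive constant under the square root and letting it tend to zero.

For $\alpha\le1/2$ this is the claim, with $e_j=\sqrt E$. For $\alpha>1/2$ we have $h=1$, and the second equation of (2.3) gives

$$
\|v\|'+c2^{2\alpha j}\|v\|\le C\big(2^j\|b\|+\mathcal V\|v\|+\|k\|\big).\tag{2.5}
$$

We then take $e_j=\sqrt E+\varepsilon'\|v\|$ with $\varepsilon'$ small. ∎

We apply Lemma 2.1 to $(b,v)=\Delta_j(a,u)$ and set

$$
\mathcal H_\omega=\sum_{j\ge0}\omega_je_j,\qquad \mathcal D_\omega=\sum_{j\ge0}\omega_jd_j .
$$

For $\omega_j=2^{j\sigma}$ we write $\mathcal H_\sigma,\mathcal D_\sigma$, and for $\sigma=s_c$ simply $\mathcal H,\mathcal D$. Note that

$$
\|(a,u)\|_X\approx\mathcal E+\mathcal H,\qquad \mathcal V\le C(\mathcal E+\mathcal D),\qquad \mathcal H_\omega\le C\mathcal D_\omega .
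$$

**Lemma 2.2.** *Suppose that a solution satisfies*

$$
\|(a,u)(t)\|_X\le\delta_1,\qquad \mathcal E(t)\le C\delta\qquad\text{on }[0,T].\tag{2.6}
$$

*Then, for $0\le t_0\le t\le T$ and every admissible $\omega$,*

$$
\mathcal H(t)\le C\delta,\qquad \int_{t_0}^t\mathcal V\,d\tau\le C\delta(1+t-t_0),\tag{2.7}
$$

$$
\mathcal H_\omega(t)\le Ce^{-c(t-t_0)}\mathcal H_\omega(t_0)+C\omega_0\delta\sup_{t_0\le\tau\le t}e^{-c(t-\tau)}L(\tau).\tag{2.8}
$$

*If $t-t_0\le1$, then also*

$$
\int_{t_0}^t\mathcal D_\omega\,d\tau\le C\big(\mathcal H_\omega(t_0)+\omega_0\delta\big).\tag{2.9}
$$

*Proof.* The sources in (2.3) are

$$
\begin{aligned}
f&=\Delta_j\big((A-\rho)\operatorname{div}u\big)-[\Delta_j,u\cdot\nabla]a-[\Delta_j,A]\operatorname{div}u,\\
k&=\Delta_j\big(H(a)\mathfrak Lu+(Q-q)\nabla a\big)-[\Delta_j,u\cdot\nabla]u-[\Delta_j,Q]\nabla a .
\end{aligned}
$$

We estimate them by Lemma A.1 and (2.2). For every $\alpha$,

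$$
\|[\Delta_j,u\cdot\nabla]u\|\le C\mathcal V|u|_j,\qquad |H(a)\mathfrak Lu|_j\le C\big(\|a\|_{L^\infty}|\mathfrak Lu|_j+2^{jg}\mathcal V|a|_j\big).
$$

If $\alpha<1/2$, the remaining terms are three commutators, each bounded by $C\mathcal V(|a|_j+|u|_j)$. If $\alpha\ge1/2$, the remaining terms satisfy

$$
\begin{aligned}
\|[\Delta_j,u\cdot\nabla]a\|+|a\operatorname{div}u|_j&\le C\mathcal V|a|_j+C\|a\|_{L^\infty}\big(2^j|u|_j+|\nabla u|_j\big),\\
|(1-q)\nabla a|_j&\le C\|a\|_{L^\infty}\big(|\nabla a|_j+2^j|a|_j\big).
\end{aligned}
$$

In both cases,

$$
2^{jg}\|f\|+\|k\|\le C\mathcal V\big(2^{jg}|a|_j+|u|_j\big)+C\|a\|_{L^\infty}\Gamma_j.\tag{2.10}
$$

Here $\Gamma_j=|\mathfrak Lu|_j$ if $\alpha<1/2$, and otherwise

$$
\Gamma_j=|\mathfrak Lu|_j+2^{jg}|\nabla u|_j+2^{2\alpha j}|u|_j+|\nabla a|_j+2^j|a|_j .
$$

Assume first that $\omega_j2^{-js_c}$ is bounded, so that all sums below converge. By (A.4),

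$$
\sum_j\omega_j(2^{jg}|a|_j+|u|_j)\le C(\mathcal H_\omega+\omega_0L),\qquad \sum_j\omega_j\Gamma_j\le C(\mathcal D_\omega+\omega_0L).
$$

We absorb $\|a\|_{L^\infty}\mathcal D_\omega$ and use $\|a\|_{L^\infty}\le C\mathcal V$ in the other term. This gives

$$
\mathcal H_\omega'+c\mathcal D_\omega\le C\mathcal V(\mathcal H_\omega+\omega_0L).\tag{2.11}
$$

For the critical weight, the right side is at most

$$
C(\mathcal E+\mathcal D)(\mathcal H+\mathcal E)\le C\delta_1\mathcal D+C\delta^2 .
$$

Thus $\mathcal H'+c\mathcal D\le C\delta^2$, which proves (2.7).

By (2.7), $\exp\int_\tau^t(C\mathcal V-c)\le Ce^{-c(t-\tau)/2}$. Apply Gronwall's lemma to (2.11) and split the time integral into unit intervals. This yields (2.8), with a smaller $c$. Integrating (2.11) then gives (2.9).

For a general $\omega$, use the admissible weights $\min\{\omega_j,n2^{js_c}\}$ and let $n\to\infty$. ∎

The same block estimate controls the difference of two solutions.

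**Lemma 2.3.** *Let $(a_i,u_i)$, $i=1,2$, be solutions on $[0,T]$ with $\|a_i\|_{B^{3/2}}\le C\delta_1$. Denote their difference by $(\tilde a,\tilde u)$. Put $\sigma_1=1/2-g$ and*

$$
\mathcal Z=\|\Lambda^{-\beta}\tilde a\|+\|\tilde a\|_{B^{1/2}}+\|\tilde u\|_{B^{\sigma_1}} .
$$

*Then $\mathcal Z(t)\le C\mathcal Z(0)\exp\big(C\int_0^t(1+\mathcal V_1+\mathcal V_2)\,d\tau\big)$.*

*Proof.* The difference solves (2.3) with the coefficients $u_1,A_1,Q_1$ of the first solution and the sources

$$
\begin{aligned}
\tilde f={}&-\tilde u\cdot\nabla a_2-\tilde a\operatorname{div}u_2+(A_1-\rho_1)\operatorname{div}\tilde u,\\
\tilde k={}&-\tilde u\cdot\nabla u_2+H(a_1)\mathfrak L\tilde u+(H(a_1)-H(a_2))\mathfrak Lu_2\\
&+(Q_1-q_1)\nabla\tilde a-(q_1-q_2)\nabla a_2 .
\end{aligned}
$$

Let $\mathcal Z_1=\|\tilde a\|_{B^{\sigma_1+h}}+\|\tilde u\|_{B^{\sigma_1+2\alpha}}$. We apply the product law in Lemma A.3 with the following pairs of indices, listed in the order of the factors.

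- For $\tilde u\cdot\nabla a_2$, we use $(3/2,1/2)$ if $\alpha\ge1/2$, and $(1/2,3/2)$ otherwise.
- For the other two terms of $\tilde f$, we use $(1/2,3/2)$ and $(3/2,1/2)$.
- For the five terms of $\tilde k$, we use $(\sigma_1,3/2)$, $(3/2,\sigma_1)$, $(1/2,3/2-g)$, $(3/2,\sigma_1)$ and $(1/2,3/2-g)$.

The terms with $A_1-\rho_1$ or $Q_1-q_1$ occur only when $\alpha\ge1/2$. In that case $h=1$ and $\sigma_1+2\alpha=3/2$. We obtain

$$
\|\tilde f\|_{B^{1/2}}+\|\tilde k\|_{B^{\sigma_1}}\le C\mathcal V_2\mathcal Z+C\delta_1\mathcal Z_1 .
$$

Now apply $\Delta_j$ and Lemma 2.1, and sum with the weights $2^{j\sigma_1}$. By Lemma A.3, the commutators contribute at most $C\mathcal V_1\mathcal Z$.

For the low frequencies, use

$$
\partial_t\tilde a=-\operatorname{div}(\rho_1\tilde u+\tilde au_2),\qquad u_1\cdot\nabla\tilde u=\operatorname{div}(\tilde u\otimes u_1)-\tilde u\operatorname{div}u_1 .
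$$

The same product law gives

$$
\|\partial_tP(\Lambda^{-\beta}\tilde a,\tilde u)\|\le C(1+\mathcal V_1+\mathcal V_2)\mathcal Z+C\delta_1\mathcal Z_1 .
$$

Thus the functional $\|P(\Lambda^{-\beta}\tilde a,\tilde u)\|+\sum_j2^{j\sigma_1}e_j$ is equivalent to $\mathcal Z$, and its derivative is at most

$$
-(c-C\delta_1)\mathcal Z_1+C(1+\mathcal V_1+\mathcal V_2)\mathcal Z .
$$

Gronwall's lemma completes the proof. ∎

## 3. Low-frequency estimates

In the variables $V=(w,m)$, the system becomes

$$
\begin{cases}
\partial_tw+\Lambda^{-\beta}\operatorname{div}m=0,\\
\partial_tm+\nabla\Lambda^{-\beta}(1+\Lambda^{2\beta})w+\mathfrak Lm=\mathcal F,
\end{cases}\tag{3.1}
$$

where

$$
\mathcal F=-\operatorname{div}(m\otimes u)-\nabla\big(a\,\pi(a)\big)-a\nabla\Lambda^{-2\beta}a+\mathfrak L(au).\tag{3.2}
$$

The function $\pi$ is defined by $a\pi(a)=p(1+a)-p(1)-a$. It is smooth and $\pi(0)=0$.

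Let $G(t,\xi)$ be the Green matrix of (3.1), with blocks $G_{ww},G_{wm},G_{mw},G_{mm}$, and write $r=|\xi|$. The transverse part of $m$ evolves by $e^{-\nu_Tr^{2\alpha}t}$. With $d=\Lambda^{-1}\operatorname{div}m$, the remaining part solves

$$
\widehat w'=-r^{1-\beta}\widehat d,\qquad \widehat d'=r^{1-\beta}(1+r^{2\beta})\widehat w-\nu_Lr^{2\alpha}\widehat d.\tag{3.3}
$$

The eigenvalues $\lambda_\pm$ are the roots of

$$
\lambda^2+\nu_Lr^{2\alpha}\lambda+\Omega^2=0,\qquad \Omega^2=r^{2-2\beta}(1+r^{2\beta}).
$$

When they are distinct, the fundamental matrix of (3.3) has entries

$$
\begin{aligned}
G_{11}&=\frac{\lambda_+e^{\lambda_-t}-\lambda_-e^{\lambda_+t}}{\lambda_+-\lambda_-},&
G_{12}&=-r^{1-\beta}\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\\
G_{21}&=-(1+r^{2\beta})G_{12},&
G_{22}&=\frac{\lambda_+e^{\lambda_+t}-\lambda_-e^{\lambda_-t}}{\lambda_+-\lambda_-}.
\end{aligned}\tag{3.4}
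$$

**Lemma 3.1.** *For $0<r\le1$ and $t\ge0$,*

$$
\begin{gathered}
|G_{ww}|\le Ce^{-cr^{2\kappa}t},\qquad |G_{wm}|+|G_{mw}|\le Cr^\mu e^{-cr^{2\kappa}t},\\
|G_{mm}|\le C\big(e^{-cr^{2\alpha}t}+r^{2\mu}e^{-cr^{2\kappa}t}\big).
\end{gathered}
$$

*Moreover, $|G(t,\xi)y|\ge ce^{-Cr^{2\alpha}t}|y|$ for every vector $y$.*

*Proof.* Along the linear flow,

$$
\frac{d}{dt}\big((1+r^{2\beta})|\widehat w|^2+|\widehat m|^2\big)=-2r^{2\alpha}\,\mathbb B\widehat m\cdot\overline{\widehat m}.
$$

This proves the lower bound.

For the upper bounds, consider

$$
(1+r^{2\beta})|\widehat w|^2+|\widehat d|^2-\varepsilon r^{2\alpha+\beta-1}\operatorname{Re}(\widehat w\overline{\widehat d}).
$$

Its derivative is

$$
-r^{2\alpha}\Big[(2\nu_L-\varepsilon)|\widehat d|^2+\varepsilon(1+r^{2\beta})|\widehat w|^2-\varepsilon\nu_Lr^{2\alpha+\beta-1}\operatorname{Re}(\widehat w\overline{\widehat d})\Big].
$$

On any set where $r^{2\alpha+\beta-1}$ is bounded, a small $\varepsilon$ therefore gives $|G|\le Ce^{-cr^{2\alpha}t}$. This settles the case $\mu=0$. It also settles the case $\mu>0$, $r\ge r_0$, for any fixed $r_0>0$.

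If $\mu>0$ and $r\to0$, then $\Omega^2r^{-4\alpha}\to0$. The roots are then real, and

$$
\lambda_-\sim-\nu_Lr^{2\alpha},\qquad \lambda_+\sim-\nu_L^{-1}(1+r^{2\beta})r^{2\kappa}.\tag{3.5}
$$

Since $1-\beta-2\alpha=\mu$, the bounds for $r<r_0$ follow from (3.4). ∎

Define

$$
V^{\rm lin}=(w^{\rm lin},m^{\rm lin})=G(t,D)PV_0,\qquad R=(R_w,R_m)=PV-V^{\rm lin}.
$$

Lemmas 3.1 and A.4 give, for $\sigma\ge0$,

$$
\begin{aligned}
\|\Lambda^\sigma w^{\rm lin}\|&\le C[V_0]_\vartheta(1+t)^{-\frac{\sigma+\vartheta}{2\kappa}},\\
\|\Lambda^\sigma m^{\rm lin}\|&\le C[V_0]_\vartheta(1+t)^{-\gamma(\sigma)}.
\end{aligned}\tag{3.6}
$$

Note that $\gamma(\sigma)\ge(\sigma+\vartheta)/(2\kappa)$. We measure the nonlinear contribution by

$$
\mathcal R_\sigma=\|\Lambda^\sigma R_w\|+\|\Lambda^{\sigma-\mu}R_m\|+\|\Lambda^{\sigma-\mu}P(au)\|.
$$

Since $u=m-au$,

$$
\|\Lambda^\sigma(PU-V^{\rm lin})\|\le\mathcal R_\sigma,\qquad \|\Lambda^\sigma(Pu-m^{\rm lin})\|\le\mathcal R_{\sigma+\mu}.\tag{3.7}
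$$

**Lemma 3.2.** *Assume (2.6). For $0\le\sigma\le M$ and $0<r\le1$,*

$$
r^\sigma\big(r^{-h}|\widehat{\mathcal F}(\xi)|+|\widehat{au}(\xi)|\big)\le C\mathcal E^{2-\sigma/M}\mathcal Y^{\sigma/M}.\tag{3.8}
$$

*Consequently,*

$$
\mathcal R_\sigma(t)\le C(1+t)^{-\frac{\sigma+\vartheta_*}{2\kappa}}\int_0^{t/2}\mathcal E^2\,d\tau+C\sup_{t/2\le\tau\le t}\mathcal E^{2-\sigma/M}\mathcal Y^{\sigma/M}.\tag{3.9}
$$

*Proof.* By (3.2) and Lemma A.2, the quantity $r^{-h}|\widehat{\mathcal F}|+|\widehat{au}|$ is bounded by a finite sum of convolutions $C|\widehat f_1|*|\widehat f_2|$, with $f_i\in\{a,w,u,m,\pi(a)\}$. Each factor satisfies

$$
\|f_i\|\le C\mathcal E,\qquad |f_i|_0\le C\mathcal Y .
$$

For $m$ and $\pi(a)$ this follows from (A.1), (A.2) and $\|Pu\|_{L^\infty}\le C\|u\|$.

The Cauchy–Schwarz inequality now proves (3.8) for $\sigma=0$. For $\sigma=M$, use in addition

$$
|\xi|^M\le C\min\{1,|\xi-\eta|\}^M+C\min\{1,|\eta|\}^M,\qquad |\xi|\le1 .
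$$

The geometric mean of these two bounds gives the other values of $\sigma$.

We next claim that, for $\sigma\ge0$,

$$
\big\|r^{\sigma+h}\big(|G_{wm}|+r^{-\mu}|G_{mm}|\big)\big\|_{L^2(r\le1)}\le C(1+t)^{-\frac{\sigma+\vartheta_*}{2\kappa}}.\tag{3.10}
$$

The contribution of $r^{\sigma+h+\mu}e^{-cr^{2\kappa}t}$ has exactly this size. If $\mu>0$, then $h=2\alpha$ and there is also the term $r^{\sigma+2\alpha-\mu}e^{-cr^{2\alpha}t}$. Its norm decays with exponent

$$
1+\frac{\sigma+3/2-\mu}{2\alpha}\ge1+\frac{\sigma+3/2-\mu}{2\kappa}=\frac{\sigma+\vartheta_*}{2\kappa}.
$$

This proves (3.10).

Duhamel's formula reads

$$
\widehat R(t)=\chi\int_0^tG(t-\tau)\big(0,\widehat{\mathcal F}(\tau)\big)\,d\tau .
$$

On $[0,t/2]$, use (3.10) at order $\sigma$ and (3.8) at order $0$. On $[t/2,t]$, use (3.10) at order $0$ and (3.8) at order $\sigma$. The kernel in the second case is integrable by (1.2). Finally, (3.8) bounds the last term of $\mathcal R_\sigma$, because $r^{-\mu}\in L^2(r\le1)$. ∎

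## 4. Global well-posedness and decay estimates

We first record local existence for smooth data.

**Lemma 4.1.** *Let $a_0,u_0\in H^6$, $w_0\in L^2$ and $\|a_0\|_{L^\infty}\le C\delta_1$. There is a solution with*

$$
(a,w,u)\in L^\infty(0,T;H^6)\cap C([0,T];H^5),
$$

*where $T>0$ depends only on a bound for these norms of the data.*

*Proof.* Add $-\varepsilon\Delta^2a$ and $-\varepsilon\Delta^2u$, with $0<\varepsilon\le1$, to the right sides of (2.1). The resulting system is semilinear and parabolic, and its other terms lose at most two derivatives. The contraction principle gives a solution, smooth for $t>0$, which continues while

$$
n_6=\|(a,u)\|_{H^6}+\|w\|
$$

is bounded and $\rho$ stays close to $1$. Directly from the equations,

$$
\|\partial_t(a,w,u)\|+\|\partial_ta\|_{L^\infty}\le C(n_6).
$$

Let $(b,v)$ be a sixth-order derivative of $(a,u)$. It solves (2.3) with $(A,Q)=(\rho,q)$, with $\rho^{-1}\mathfrak L$ in place of $\mathfrak L$, and with the added $\varepsilon$-terms. The sources are commutators, and

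$$
\|f\|+\|k\|\le C(n_6)\big(1+\|u\|_{H^{5+2\alpha}}\big).
$$

Use (2.4), whose dissipative term is now $(\mathfrak Lv,v)$. We have $\|\Lambda^{-2\beta}b\|\le Cn_6$, and Lemma A.2 applies. After summing over the derivatives, the dissipation absorbs the $H^{5+2\alpha}$ norm, because $5+2\alpha\le6+\alpha$. Integration by parts and interpolation give

$$
-\varepsilon(\Delta^2b,qb+\Lambda^{-2\beta}b)-\varepsilon(\Delta^2v,\rho v)\le C(n_6).
$$

Thus a quantity equivalent to $n_6^2$ has derivative at most $C(n_6)$, uniformly in $\varepsilon$. This gives a common existence time and uniform bounds.

A subsequence converges weakly, and strongly on compact sets in $H^5$. The nonlocal operators act linearly on the unknowns, so we may pass to the limit in every term. The limit has time derivative in $L^\infty H^4$, which gives continuity in $H^5$. ∎

*Proof of Theorem 1.1*(i). Consider the data $S_n(a_0,u_0)$, whose $X$ norms are at most $\delta$. The solutions of Lemma 4.1 satisfy

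$$
\frac{d}{dt}\int\Big(\tfrac12\rho|u|^2+\Pi(\rho)+\tfrac12w^2\Big)dx+(\mathfrak Lu,u)=0,
$$

where $\Pi''=p'/\rho$ and $\Pi(1)=\Pi'(1)=0$. As long as $\|(a,u)\|_X\le\delta_1$, this gives $\mathcal E\le C\delta$. Then (2.7) gives

$$
\|(a,u)\|_X\le C\delta\le\delta_1/2 .
$$

By continuity, (2.6) holds on the whole interval of existence. Estimate (2.8) with $\omega_j=2^{6j}$ bounds the $H^6$ norm, so these solutions are global.

Choose $c_j\uparrow\infty$ with $1\le c_{j+1}/c_j\le2$ such that

$$
\sum_jc_j2^{js_c}\big(2^{jg}\|\Delta_ja_0\|+\|\Delta_ju_0\|\big)<\infty .
$$

By (2.8) with $\omega_j=c_j2^{js_c}$, the high-frequency tails of the approximate solutions are small in $X$, uniformly in $n$ and $t$. By Lemma 2.3 and (2.7), the sequence is Cauchy for the norm $\mathcal Z$ on bounded time intervals. Hence it converges in $C([0,T];X)$ for every $T$. The limit solves (1.1) and satisfies (2.6). It also satisfies (2.7), by Fatou's lemma.

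Any other solution with the same data has a small $B^{3/2}$ density perturbation shortly after any time at which the two agree. Lemma 2.3 therefore gives uniqueness.

Now let $\alpha<1$, so that $\ell=h-g\in(0,1]$ and $\mathcal D_\sigma\ge c\mathcal H_{\sigma+\ell}$. Let $n\geq0$ be the least integer with $s':=s_c+n\ell\ge s$. Apply (2.9) and the mean value inequality $n$ times, on consecutive intervals of length $1/(n+1)$. Each step gains $\ell$ derivatives, so there is $t_0\le1$ with $\mathcal H_{s'}(t_0)\le C\delta$. By (2.8), for $t\ge1$,

$$
\|(1-P)(a,u)(t)\|_{H^s}\le C\delta e^{-ct}+C\delta\sup_{0\le\tau\le t}e^{-c(t-\tau)}L(\tau).\tag{4.1}
$$

This proves (i). ∎

*Proof of (1.3)–(1.5).* Put $\theta=\vartheta/(2\kappa)$ and $\theta_*=\vartheta_*/(2\kappa)$. Since $\theta_*>1$, for every $y\ge0$ we have

$$
(1+t)^{-\theta_*}\int_0^t(1+\tau)^{-y}\,d\tau\le C(1+t)^{-\min\{y,\theta_*\}}.\tag{4.2}
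$$

Define

$$
\mathcal N(t)=\sup_{0\le\tau\le t}\Big[(1+\tau)^\theta\mathcal E(\tau)+(1+\tau)^{\theta+\frac M{2\kappa}}\mathcal Y(\tau)\Big].
$$

In (3.9), bound one factor $\mathcal E$ by $C\delta$ and use (4.2) with $y=\theta\le\theta_*$. This gives

$$
\mathcal R_\sigma(t)\le C\delta\mathcal N(t)(1+t)^{-\frac{\sigma+\vartheta}{2\kappa}},\qquad0\le\sigma\le M.\tag{4.3}
$$

By (2.8) and $L\le\mathcal Y$,

$$
\mathcal H(t)\le C\delta\big(1+\mathcal N(t)\big)(1+t)^{-\frac{M+\vartheta}{2\kappa}}.
$$

On the other hand, (3.7) implies

$$
\mathcal E\le C\big(\|V^{\rm lin}\|+\mathcal R_0+\mathcal H\big),\qquad \mathcal Y\le C\big(\|\Lambda^MV^{\rm lin}\|+\mathcal R_M+\mathcal H\big).
$$

With (3.6), these inequalities give $\mathcal N\le CK+C\delta\mathcal N$. Hence

$$
\mathcal E(t)\le CK(1+t)^{-\frac{\vartheta}{2\kappa}},\qquad \mathcal Y(t)\le CK(1+t)^{-\frac{M+\vartheta}{2\kappa}}.\tag{4.4}
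$$

The bounds (1.3)–(1.5) for $P(w,a,u)$ now follow from (3.6), (3.7), (4.3) and $a=\Lambda^\beta w$. Since $M\ge s+9$, it remains to show that

$$
\|(1-P)(a,u)(t)\|_{H^s}\le C'(1+t)^{-\frac{M+\vartheta}{2\kappa}},\qquad t\ge1.\tag{4.5}
$$

For $\alpha<1$, this follows from (4.1) and (4.4), with $C'=CK$.

Let $\alpha=1$, and allow $C'$ to depend on $K$ and $\|(a_0,u_0)\|_{H^s}$. Given a nonnegative unit vector $(y_i)\in\ell^2$, the weight

$$
\omega_j=2^{j(s-1)}\sum_{i\ge0}2^{-|i-j|/4}y_i
$$

is admissible. Apply (2.8) and take the supremum over $(y_i)$. We obtain

$$
W(t):=\big\|(2^{j(s-1)}e_j)_j\big\|_{\ell^2}\le C'(1+t)^{-\frac{M+\vartheta}2}.
$$

This proves (4.5) for $a$.

For $u$, set

$$
Y^2=\sum_{j\ge0}2^{2js}\|\Delta_ju\|^2,\qquad Z^2=\sum_{j\ge0}2^{2j(s+1)}\|\Delta_ju\|^2 .
$$

Multiply (2.5) by $2^{2js}\|\Delta_ju\|$ and sum. Young's inequality, (2.10) and the $\ell^2$ form of (A.4) give

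$$
(Y^2)'+cZ^2\le C(1+\mathcal V)^2(W+L)^2+C\delta^2Z^2 .
$$

Interpolation between $B^{1/2}$ and $H^{s+1}$ gives $\mathcal V\le C(1+Z^\eta)$, where $\eta=2/(s+1/2)<1$. Therefore

$$
(Y^2)'+cZ^2\le C(W+L)^2+C(W+L)^{2/(1-\eta)}.
$$

Applied first to the smooth approximations, this inequality shows that $Z\in L^2_{\rm loc}$, which justifies it for the solution itself. Since $Y\le Z$, it implies (4.5) for $u$. ∎

*Proof of the negative-order bounds.* We have $|G|\le C$ for $r\le1$, and $\|V\|\le C\delta$. So it suffices to estimate $R$. By (3.8),

$$
|\widehat R(t,\xi)|\le Cr^h\int_0^t\big(|G_{wm}|+|G_{mm}|\big)(t-\tau)\,\mathcal E(\tau)^2\,d\tau .
$$

**Case 1:** $\vartheta>\kappa$. By (4.4), $\int_0^\infty\mathcal E^2\,d\tau\le CK^2$. Hence $|\widehat R|\le CK^2r^h$.

**Case 2:** $\vartheta\le\kappa$. By (4.4), $\mathcal E^2$ has norm at most $CK^2$ in $L^{2\kappa/\vartheta}(0,\infty)$, understood as $L^\infty$ if $\vartheta=0$. By Hölder's inequality, the kernel $r^\mu e^{-cr^{2\kappa}t}$ contributes at most

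$$
CK^2r^{h+\mu+\vartheta-2\kappa}\le CK^2r^{\vartheta-1}.
$$

When $\mu>0$, the additional kernel $e^{-cr^{2\alpha}t}$ contributes at most $CK^2$, since $h=2\alpha$. As $\vartheta\le1$, we get $|\widehat R|\le CK^2r^{\vartheta-1}$.

In both cases, $[R]_\vartheta\le CK^2$ if $\vartheta\le3/2+h$, and $\|R\|_{\dot H^{-\vartheta}}\le CK^2$ if $\vartheta<3/2+h$. This completes the proof of (ii). ∎

## 5. Optimality of the decay rates

### 5.1. Proof of Theorem 1.4

Let $0<\vartheta<\vartheta_*$ and $[V_0]_\vartheta<\infty$, and put $\vartheta'=\min\{2\vartheta,\vartheta_*\}>\vartheta$. Insert (4.4) in (3.9) and use (4.2) with $y=2\theta$. This gives

$$
\mathcal R_\sigma\le CK^2(1+t)^{-\frac{\sigma+\vartheta'}{2\kappa}}.
$$

Together with (3.7) and (4.5), it yields

$$
\begin{aligned}
\|\Lambda^\sigma(w-w^{\rm lin})\|&=O\big(t^{-\frac{\sigma+\vartheta'}{2\kappa}}\big),&&0\le\sigma\le s+\beta,\\
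\|\Lambda^\sigma(u-m^{\rm lin})\|&=O\big(t^{-\frac{\sigma+\mu+\vartheta'}{2\kappa}}\big),&&0\le\sigma\le s.
\end{aligned}\tag{5.1}
$$

These errors decay strictly faster than the rates in (1.3)–(1.5). Thus each bound is attained for the solution exactly when it is attained for $V^{\rm lin}$.

*Proof of* (i). Here $\mu=0$, and Lemma 3.1 gives

$$
ce^{-Cr^{2\alpha}t}\chi|\widehat V_0|\le|\widehat V^{\rm lin}|\le Ce^{-cr^{2\alpha}t}\chi|\widehat V_0|.\tag{5.2}
$$

The assertion on lower bounds follows from Lemma A.4. The sufficiency of $[V_0]_\vartheta<\infty$ for the upper bound is Theorem 1.1(ii).

Conversely, assume only that $\|U(t)\|=O(t^{-\theta})$, where $\theta=\vartheta/(2\alpha)$. Since $L\le\|U\|$, (2.8) gives $\mathcal H=O(t^{-\theta})$, and hence $\mathcal E=O(t^{-\theta})$. Then (3.9) and (4.2) give $\mathcal R_0=O(t^{-\theta})$. By (3.7), $\|V^{\rm lin}(t)\|=O(t^{-\theta})$. The lower bound in (5.2), at time $t=r_1^{-2\alpha}$, now gives

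$$
\|\widehat V_0\|_{L^2(|\xi|\le r_1)}=O(r_1^\vartheta)\qquad\text{as }r_1\to0 .
$$

Hence $[V_0]_\vartheta<\infty$. ∎

*Proof of* (ii). The frequencies $r\ge r_0$ decay exponentially. For $r<r_0$, with $r_0$ small, (3.4) and (3.5) give

$$
\begin{aligned}
\widehat w^{\rm lin}&=\frac{-\lambda_-}{\lambda_+-\lambda_-}e^{\lambda_+t}\widehat w_0+O\big(r^\mu e^{-cr^{2\kappa}t}|\widehat V_0|\big),\\
\widehat m^{\rm lin}&=-\frac{i\xi}{r}\,\frac{r^{1-\beta}(1+r^{2\beta})}{\lambda_+-\lambda_-}e^{\lambda_+t}\widehat w_0+O\big((e^{-cr^{2\alpha}t}+r^{2\mu}e^{-cr^{2\kappa}t})|\widehat V_0|\big).
\end{aligned}
$$

The two leading coefficients have moduli comparable to $1$ and $r^\mu$, respectively, and $-\lambda_+\approx r^{2\kappa}$.

By Lemma A.4, the error in the first line is negligible at every derivative order. The error in the second line is negligible when $\sigma+\vartheta>\alpha$, because this condition is equivalent to

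$$
\frac{\sigma+\vartheta}{2\alpha}>\frac{\sigma+\vartheta+\mu}{2\kappa}.
$$

Apply Lemma A.4 to $w_0$ at the orders $\sigma$, $\sigma+\beta$ and $\sigma+\mu$. This proves the three equivalences.

If $\sigma+\vartheta\le\alpha$, then $\gamma(\sigma)=(\sigma+\vartheta)/(2\alpha)$. In that case apply Lemma A.4 to $\mathbb P_Tm^{\rm lin}=e^{-\nu_Tt\Lambda^{2\alpha}}P\,\mathbb P_Tm_0$. ∎

### 5.2. Data attaining all three rates

We now prove the first assertion of Theorem 1.1(iii). Let $\widehat w_0=\varepsilon\chi(\xi)r^{\vartheta-3/2}$, which is $\vartheta$-nondegenerate and satisfies $[w_0]_\vartheta<\infty$. We choose $m_0$ below and set $u_0=m_0/\rho_0$. In each case, $(a_0,u_0)$ belongs to every $H^n$ and has $X$ norm $O(\varepsilon)$.

If $\mu>0$, take $m_0=\mathbb P_T(w_0e_3)$. It is $\vartheta$-nondegenerate, so Theorem 1.4(ii) gives all the lower bounds.

If $\mu=0$, we use an eigenmode, as in [24]. Let $\lambda=\lambda_+$ for $\xi_1>0$ and $\lambda=\overline{\lambda_+}$ for $\xi_1<0$. Set

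$$
\widehat d_0=-r^{\beta-1}\lambda\widehat w_0,\qquad m_0=-\nabla\Lambda^{-1}d_0 .
$$

These data are real, and $\widehat V^{\rm lin}=e^{\lambda t}\chi\widehat V_0$.

Since $2\alpha\ge1-\beta$, both roots have modulus at most $Cr^{1-\beta}$ for $r\le1$. Their product is $\Omega^2\approx r^{2-2\beta}$, so $|\lambda|\approx r^{1-\beta}$. Also $\operatorname{Re}\lambda\ge-\nu_Lr^{2\alpha}$. Consequently,

$$
|\widehat m^{\rm lin}|\approx|\widehat w^{\rm lin}|\ge e^{-\nu_Lr^{2\alpha}t}\chi|\widehat w_0|.
$$

Lemma A.4 and (5.1) give the three lower bounds. ∎

### 5.3. Saturation at the index $\vartheta_*$

It remains to prove the second assertion of Theorem 1.1(iii). Let $\psi\ne0$ be a real radial Schwartz function with spectrum in $\{1/8\le r\le1/4\}$. Take $V_0=\varepsilon V_0^1$, where

$$
V_0^1=\big(0,(\partial_2\psi,-\partial_1\psi,0)\big)\ \text{ if }\alpha\ge\tfrac12,\qquad
V_0^1=\big(\psi,\mathbb P_T(\psi e_3)\big)\ \text{ if }\alpha<\tfrac12 .
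$$

Let $(w^1,m^1)=G(t,D)V_0^1$ and $a^1=\Lambda^\beta w^1$. These functions decay exponentially in $L^2$.

**Step 1: the leading part of the source.** By (4.4) with $\vartheta=\vartheta_*$,

$$
\mathcal E\le C\varepsilon(1+t)^{-\theta_*}.
$$

Hence (3.9) gives $\mathcal R_0\le C\varepsilon^2$. For $j\ge0$ we have $\Delta_ja_0=0$ and $\Delta_ju_0=-\Delta_j(H(a_0)m_0)$. Thus $\mathcal H(0)\le C\varepsilon^2$, and (2.8) gives $\mathcal H(t)\le C\varepsilon^2$ for all $t$. By dominated convergence,

$$
\varepsilon^{-1}(a,w,u,m)\to(a^1,w^1,m^1,m^1)\quad\text{in }L^2(0,\infty;L^2)\quad\text{as }\varepsilon\to0.\tag{5.3}
$$

For $e\in\mathbb S^2$, define

$$
\Psi(\tau,e)=\begin{cases}-i\,\widehat{m^1\otimes m^1}(\tau,0)\,e,&\alpha\ge1/2,\\ \mathbb B(e)\,\widehat{a^1m^1}(\tau,0),&\alpha<1/2.\end{cases}
$$

We claim that

$$
\limsup_{r\to0}\int_0^\infty\big|r^{-h}\widehat{\mathcal F}(\tau,re)-\varepsilon^2\Psi(\tau,e)\big|\,d\tau\le\varepsilon^2\eta(\varepsilon),\tag{5.4}
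$$

where $\eta(\varepsilon)\to0$ as $\varepsilon\to0$, and $\eta$ does not depend on $e$.

If $\alpha\ge1/2$, then $a^1=w^1=0$. The last three terms of (3.2) have Fourier transforms bounded by $Cr\|(a,w)\|\mathcal E$. By (5.3), they contribute $o(\varepsilon^2)$. If $\alpha<1/2$, the first three terms of (3.2) have Fourier transforms bounded by $Cr\mathcal E^2$. They contribute nothing as $r\to0$, since $h<1$. In either case one term remains. For that term, continuity at $\xi=0$ of the Fourier transform of an $L^1$ function, dominated convergence and (5.3) give (5.4).

**Step 2: the leading part does not vanish.** Put $\Psi_\infty(e)=\int_0^\infty\Psi(\tau,e)\,d\tau$ and

$$
\Xi(e)=|\mathbb P_T(e)\Psi_\infty(e)|\ \text{ if }\mu=0,\qquad \Xi(e)=|e\cdot\Psi_\infty(e)|\ \text{ if }\mu>0 .
$$

We show that $\Xi>0$ almost everywhere.

If $\alpha\ge1/2$, radial symmetry shows that $\iint m^1\otimes m^1\,dx\,d\tau$ is a positive multiple of $\operatorname{diag}(1,1,0)$. Hence $\Xi$ is a positive multiple of $|e\cdot e_3|\,|\mathbb P_T(e)e_3|$.

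If $\alpha<1/2$, it suffices to show that $\iint a^1m^1\,dx\,d\tau\ne0$. The function $a^1$ is radial, and $\mathbb P_Lm^1$ is the gradient of a radial function. Their product therefore has zero integral. With $y=\nu_Tr^{2\alpha}$, the Laplace transform of (3.3) gives

$$
\int_0^\infty e^{-y\tau}G_{11}\,d\tau=\frac{y+\nu_Lr^{2\alpha}}{y^2+\nu_Lr^{2\alpha}y+\Omega^2}>0 .
$$

By Plancherel's theorem,

$$
\iint a^1m^1\cdot e_3\,dx\,d\tau=\int r^\beta|\widehat\psi|^2|\mathbb P_Te_3|^2\,\frac{y+\nu_Lr^{2\alpha}}{y^2+\nu_Lr^{2\alpha}y+\Omega^2}\,d\xi>0 .
$$

**Step 3: the lower bound.** Fix $\zeta$ with $1\le|\zeta|\le2$, and put $\xi=t^{-1/(2\kappa)}\zeta$ and $e=\zeta/|\zeta|$. For large $t$ we have $\widehat V_0(\xi)=0$. Duhamel's formula then gives

$$
r^{-h}\mathbb P_T\widehat m(t,\xi)=\int_0^te^{-\nu_Tr^{2\alpha}(t-\tau)}\,\mathbb P_T\,r^{-h}\widehat{\mathcal F}\,d\tau\qquad(\mu=0),
$$

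$$
r^{-h-\mu}\widehat w(t,\xi)=\int_0^tr^{-\mu}G_{12}(t-\tau)\;ie\cdot r^{-h}\widehat{\mathcal F}\,d\tau\qquad(\mu>0).
$$

Both scalar kernels are uniformly bounded. For fixed $\tau$, as $t\to\infty$, the first converges to $e^{-\nu_T|\zeta|^{2\alpha}}$. By (3.4), (3.5) and $\alpha<\kappa$, the second converges to

$$
-\nu_L^{-1}e^{-c_\beta|\zeta|^{2\kappa}/\nu_L},
$$

where $c_0=2$ and $c_\beta=1$ for $\beta>0$. Hence (5.4) and dominated convergence give

$$
\liminf_{t\to\infty}r^{-h-\mu}|\widehat V(t,\xi)|\ge\varepsilon^2\big(c\,\Xi(e)-C\eta(\varepsilon)\big).
$$

By Step 2, for every sufficiently small $\varepsilon$ the right side is positive on a set of $\zeta$ of positive measure. Fatou's lemma yields

$$
\liminf_{t\to\infty}t^{\frac{3/2+h+\mu}{2\kappa}}\|V(t)\|>0 .
$$

Since $\|V\|\approx\|U\|$, this completes the proof of Theorem 1.1. ∎

## Appendix A. Analytic tools

The first lemma expresses the usual tame estimates one frequency at a time, in the manner of frequency envelopes.

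**Lemma A.1.** *Let $j\ge0$. Let $F$ be smooth near $0$ with $F(0)=0$. Then*

$$
|f_1f_2|_j\le C\big(\|f_1\|_{L^\infty}|f_2|_j+\|S_jf_2\|_{L^\infty}|f_1|_j\big),\tag{A.1}
$$

$$
|F(f)|_j\le C|f|_j\qquad\text{if }\|f\|_{L^\infty}\text{ is small},\tag{A.2}
$$

$$
\|[\Delta_j,f_1]\nabla f_2\|\le C\big(\|\nabla f_1\|_{L^\infty}|f_2|_j+\|S_{j-3}\nabla f_2\|_{L^\infty}|f_1|_j\big).\tag{A.3}
$$

*If $2^{1/4}\le\omega_{j+1}/\omega_j\le2^{M-1}$ and $n\in\{1,2\}$, then*

$$
\big\|(\omega_j|f|_j)_j\big\|_{\ell^n}\le C\omega_0\|\Lambda^MPf\|+C\big\|(\omega_j\|\Delta_jf\|)_j\big\|_{\ell^n}.\tag{A.4}
$$

*Proof.* Plancherel's theorem gives

$$
|f_1+f_2|_j\le\|f_1\|+C2^{-jM}\|\nabla^Mf_2\|,
$$

$$
\|\Delta_jf\|+\|(1-S_{j-3})f\|+\|(1-S_j)f\|+2^{-jM}\|\nabla^MS_jf\|\le C|f|_j .
$$

We also use Moser's inequalities,

$$
\|\nabla^M(f_1f_2)\|\le C\big(\|f_1\|_{L^\infty}\|\nabla^Mf_2\|+\|f_2\|_{L^\infty}\|\nabla^Mf_1\|\big),
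$$

$$
\|\nabla^MF(f)\|\le C(\|f\|_{L^\infty})\|\nabla^Mf\|.
$$

Then (A.1) and (A.2) follow from the decompositions

$$
f_1f_2=\big[f_1(1-S_j)f_2+((1-S_j)f_1)S_jf_2\big]+S_jf_1\,S_jf_2,
$$

$$
F(f)=\big[F(f)-F(S_jf)\big]+F(S_jf).
$$

For (A.3), split $f_2=f^{\rm lo}+f^{\rm hi}$ with $f^{\rm lo}=S_{j-3}f_2$. By the Fourier supports,

$$
[\Delta_j,f_1]\nabla f^{\rm lo}=\Delta_j\big(((1-S_{j-3})f_1)\nabla f^{\rm lo}\big).
$$

This gives the second term of (A.3). If $K_j$ is the kernel of $\Delta_j$, then

$$
[\Delta_j,f_1]\nabla f^{\rm hi}(x)=\int K_j(x-y)\big(f_1(y)-f_1(x)\big)\nabla f^{\rm hi}(y)\,dy .
$$

Integration by parts and Young's inequality bound this by $C\|\nabla f_1\|_{L^\infty}\|f^{\rm hi}\|$.

Finally,

$$
|f|_j\le2^{-jM}\|\Lambda^MPf\|+C\sum_{i\ge0}2^{-M(j-i)_+}\|\Delta_if\|.
$$

Young's inequality for sequences gives (A.4). ∎

The next lemma is a constant-background form of the transport cancellation familiar from modulated energy estimates for Riesz interactions [18].

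**Lemma A.2.** *Let $0\le\beta\le1$, let $b$ be real, and let $f=\Lambda^{-\beta}b\in H^1$. Then*

$$
\big|\widehat{b\nabla\Lambda^{-2\beta}b}(\xi)\big|\le C|\xi|\,(|\widehat f|*|\widehat f|)(\xi).
$$

*In particular, $|(b\nabla\Lambda^{-2\beta}b,u)|\le C\|\widehat{\nabla u}\|_{L^1}\|\Lambda^{-\beta}b\|^2$.*

*Proof.* After symmetrizing the convolution, it suffices to show that

$$
\big|\eta|\eta|^{-2\beta}+\zeta|\zeta|^{-2\beta}\big|\le C|\eta+\zeta|\,|\eta|^{-\beta}|\zeta|^{-\beta},\qquad0<|\eta|\le|\zeta| .
$$

If $|\eta+\zeta|\le|\zeta|/2$, apply the mean value theorem on the segment from $\zeta$ to $-\eta$. Otherwise, each term on the left is at most $|\zeta|^{1-\beta}|\eta|^{-\beta}$, and $|\zeta|\le2|\eta+\zeta|$. ∎

**Lemma A.3** ([1, Chapter 2]). *If $s_1,s_2\le3/2$ and $s_1+s_2>0$, then*

$$
\|f_1f_2\|_{B^{s_1+s_2-3/2}}\le C\|f_1\|_{B^{s_1}}\|f_2\|_{B^{s_2}} .
$$

*If $-3/2<\sigma<5/2$, then*

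$$
\sum_{j\ge0}2^{j\sigma}\|[\Delta_j,v\cdot\nabla]f\|\le C\|v\|_{B^{5/2}}\|f\|_{B^\sigma}.
$$

*If $F$ is smooth with $F(0)=0$ and $\sigma>0$, then $\|F(f)\|_{B^\sigma}\le C(\|f\|_{L^\infty})\|f\|_{B^\sigma}$.*

Together with Taylor's formula, these estimates give $\|F(f_1)-F(f_2)\|_{B^{1/2}}\le C\|f_1-f_2\|_{B^{1/2}}$ when $f_1,f_2$ are small in $B^{3/2}$.

The last lemma is the form of the decay characterization of [4, 5] that we need.

**Lemma A.4.** *Let $\sigma,\vartheta\ge0$, let $b,c_1>0$, and suppose $[f]_\vartheta<\infty$. Put*

$$
I(t)=\big\||\xi|^\sigma e^{-c_1|\xi|^{2b}t}\widehat f\,\big\|_{L^2(|\xi|\le1)} .
$$

*Then $I(t)\le C[f]_\vartheta(1+t)^{-(\sigma+\vartheta)/(2b)}$. If $\vartheta>0$, this bound is attained if and only if $f$ is $\vartheta$-nondegenerate.*

*Proof.* Write $n(r)=\|\widehat f\|_{L^2(|\xi|\le r)}$. Splitting into a ball and dyadic shells gives, for $0<r\le1$,

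$$
I(t)\le r^\sigma n(r)+C[f]_\vartheta\sum_{i\ge0}(2^ir)^{\sigma+\vartheta}e^{-c_1(2^ir)^{2b}t}.\tag{A.5}
$$

The choice $r=t^{-1/(2b)}$ proves the upper bound for $t\ge1$. For $t\le1$ it is immediate.

Suppose $n(r)\ge c_2r^\vartheta$ for small $r$. Choose $\varepsilon>0$ with $[f]_\vartheta\varepsilon^\vartheta\le c_2/2$. Then $\widehat f$ has norm at least $c_2r^\vartheta/2$ on the shell $\varepsilon r\le|\xi|\le r$. Taking $r=t^{-1/(2b)}$ gives the lower bound.

Suppose instead that $r_k^{-\vartheta}n(r_k)\to0$ along a sequence $r_k\to0$. Use (A.5) with $r=r_k$ and $t_k=(y/r_k)^{2b}$, where $y\ge1$. This gives

$$
\liminf_{t\to\infty}t^{\frac{\sigma+\vartheta}{2b}}I(t)\le C[f]_\vartheta\sum_{i\ge0}(2^iy)^{\sigma+\vartheta}e^{-c_1(2^iy)^{2b}} .
$$

The right side tends to zero as $y\to\infty$. ∎

## References

[1] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

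[2] X. Bai, Q. Miao, C. Tan, L. Xue, Global well-posedness and asymptotic behavior in critical spaces for the compressible Euler system with velocity alignment, arXiv:2207.02429.

[3] X. Bai, C. Tan, L. Xue, Global well-posedness and asymptotic behavior for the Euler-alignment system with pressure, arXiv:2402.07686.

[4] C. Bjorland, M. E. Schonbek, Poincaré's inequality and diffusive evolution equations, *Adv. Differential Equations* 14 (2009).

[5] L. Brandolese, Characterization of solutions to dissipative systems with sharp algebraic decay, *SIAM J. Math. Anal.* 48 (2016).

[6] L. Brandolese, L.-Y. Shou, J. Xu, P. Zhang, Sharp decay characterization for the compressible Navier–Stokes equations, *Adv. Math.* 456 (2024).

[7] M. Chi, L.-Y. Shou, J. Xu, The pressureless damped Euler–Riesz system in the critical regularity framework, arXiv:2406.19955.

[8] N. Chikami, R. Danchin, On the global existence and time decay estimates in critical spaces for the Navier–Stokes–Poisson system, *Math. Nachr.* 290 (2017).

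[9] R. Danchin, Global existence in critical spaces for compressible Navier–Stokes equations, *Invent. Math.* 141 (2000).

[10] Y. Guo, Y. Wang, Decay of dissipative equations and negative Sobolev spaces, *Comm. Partial Differential Equations* 37 (2012).

[11] C. Hao, H.-L. Li, Global existence for compressible Navier–Stokes–Poisson equations in three and higher dimensions, *J. Differential Equations* 246 (2009).

[12] H.-L. Li, T. Zhang, Large time behavior of isentropic compressible Navier–Stokes system in $\mathbb R^3$, *Math. Methods Appl. Sci.* 34 (2011).

[13] H.-L. Li, T. Zhang, Large time behavior of solutions to 3D compressible Navier–Stokes–Poisson system, *Sci. China Math.* 55 (2012).

[14] C. Liang, Z. Luo, Z. Yin, three papers on global regularity and sharp decay for the hypo-viscous compressible Navier–Stokes equations, arXiv:2601.06889, arXiv:2603.14914 and arXiv:2610.25889.

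[15] M. Liu, L. Niu, Z. Wu, The global strong solution to a 3D compressible system with fractional viscous term, arXiv:2311.11877.

[16] C. Mascia, K. Zumbrun, Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems, *Arch. Ration. Mech. Anal.* 172 (2004).

[17] T. Miyakawa, M. E. Schonbek, On optimal decay rates for weak solutions to the Navier–Stokes equations in $\mathbb R^n$, *Math. Bohem.* 126 (2001).

[18] S. Serfaty, Mean field limit for Coulomb-type flows, *Duke Math. J.* 169 (2020).

[19] A. Świerczewska-Gwiazda, Y. Xu, J. Zhang, $L^2$–$L^\infty$ decay estimates and inviscid limits for global smooth solutions to the compressible Navier–Stokes–Riesz system, arXiv:2607.05562.

[20] S. Wang, S. Zhang, The initial value problem for the equations of motion of fractional compressible viscous fluids, *J. Differential Equations* 377 (2023).

[21] S. Wang, S. Zhang, The initial value problem of the fractional compressible Navier–Stokes–Poisson system, MR4897629.

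[22] Y. Wang, Decay of the Navier–Stokes–Poisson equations, *J. Differential Equations* 253 (2012).

[23] M. Wiegner, Decay results for weak solutions of the Navier–Stokes equations on $\mathbb R^n$, *J. London Math. Soc.* 35 (1987).

[24] Y. Xu, J. Zhang, Negative Sobolev regularity and optimal decay for the fractional Navier–Stokes–Poisson system, arXiv:2610.15594.
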